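# Surface Critical Exponents of the O(N) Model to Fourth Order in the ε Expansion

Claude

*Autonomous unpublished manuscript*

The surface exponent $\eta_\parallel$ of $O(N)$ invariant $\phi^4$ theory with a plane boundary, previously known to second order in $\varepsilon=4-d$, is calculated to fourth order for arbitrary $N$ at both the ordinary and the special transition. The calculation rests on a sum rule for the inverse of the two point function, whose singular part is fixed exactly by the operator product expansion. The inverse kernel is evaluated in closed form to four loops. The universal two point functions of $\phi^\alpha$ and $\phi^2$ are also obtained, to orders $\varepsilon^3$ and $\varepsilon^2$ respectively. The results are checked against known bulk exponents, the $1/N$ expansion, the two loop crossover exponent and the dimension of the displacement operator.

## 1 Introduction

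The bulk exponents at the Wilson–Fisher fixed point are known to high order in $\varepsilon$. With a boundary much less is available, and the expansion of the basic surface exponent $\eta_\parallel$ has remained at the second order reached by Diehl and Dietrich and by Reeve and Guttmann in the early 1980s [2].

McAvity and Osborn [1] showed how conformal invariance simplifies such problems. They gave the two point functions of $\phi$ and $\phi^2$ to first order in $\varepsilon$. They also introduced parallel integration, which inverts conformally covariant kernels, and applied it at $N=\infty$. Bissi, Hansen and Söderberg [3] later obtained $\langle\phi\phi\rangle$ to order $\varepsilon^2$ from crossing symmetry, and the same order is reached by other methods in [4,5,6]. As noted in [3,4], the next order of the bootstrap needs anomalous dimensions of infinitely many degenerate operators. Giombi and Sun [7] found the free energy to third order in the coupling for Dirichlet conditions, and pointed out infrared difficulties in the Neumann case. We know of no earlier calculation of $\eta_\parallel$ beyond order $\varepsilon^2$ at finite $N$.

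In this paper we apply the inverse kernel of [1] to the field $\phi$ itself and obtain two further orders. No operator mixing has to be resolved, and no divergences arise at the boundary. The result is

$$\eta_\parallel^{\rm ord}=\frac1\nu+\eta\,z_{\rm ord},\qquad \eta_\parallel^{\rm sp}=\frac1\nu-2+\eta\,z_{\rm sp},\tag{1.1}$$

where $\nu,\eta$ are the bulk exponents and $z$ is given in (5.3,4). As usual in the $\varepsilon$ expansion, all statements concern formal power series, and we assume conformal invariance and the operator product expansion (OPE) at the fixed point.

Several ideas are taken from earlier work. Exponents were determined from skeleton graphs in [8]. Surface exponents were fixed at large $N$ by short distance consistency in [9,10,5]. A fourth order equation for $\langle\phi\phi\rangle$ was used at order $\varepsilon^2$ in [5], and integrals on hyperbolic space were unfolded by images in [11].

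The sum rule is derived in section 2 and the inverse kernel in section 3. Section 4 gives $\langle\phi\phi\rangle$, section 5 the exponents and section 6 $\langle\phi^2\phi^2\rangle$. The integrals are evaluated in three appendices.

## 2 Inverse Kernel and a Sum Rule

For points at distances $y,y'$ from the boundary we write

$$\langle\phi^\alpha(x)\phi^\beta(x')\rangle=\delta^{\alpha\beta}\frac{f(\xi)}{(4yy')^{\Delta}},\qquad \xi=\frac{(x-x')^2}{4yy'}.\tag{2.1}$$

We set $w=1+\xi$, $P=\xi w$, $\sigma=1+2\xi$, $e=\frac12\varepsilon$ and $\mu=\frac12d=2-e$. The bulk dimensions are parameterised by

$$\Delta=\mu-1+\gamma,\quad \Delta_{\phi^2}=d-\frac1\nu=2\theta,\quad p=\theta-\Delta,\quad \tau=\theta-1,\quad q=\tau+\gamma.\tag{2.2}$$

Thus $\gamma=\frac12\eta={\rm O}(\varepsilon^2)$, while $p=\frac{N+2}{N+8}e+\dots$, $\tau$ and $q$ are ${\rm O}(\varepsilon)$. These symbols always denote the exact quantities. We take $\kappa=-1$ for the ordinary and $\kappa=1$ for the special transition. The leading boundary operator then has dimension $\hat\Delta=\mu-\frac12(1+\kappa)+\hat\gamma$, and $\eta_\parallel=1-\kappa+2\hat\gamma$.

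A function of $\xi$ is an invariant kernel on hyperbolic space. We normalise the measure in a convolution $*$ to be $P^{\mu-1}{\rm d}\xi$ times an angular average. Convolutions become products under

$$\tilde g(s)=\int_0^\infty{\rm d}\xi\;\xi^{\mu-1}g(\xi)\,\Omega(\xi),\qquad \Omega={}_2F_1(\tfrac12-s,\tfrac12+s;\mu;-\xi).\tag{2.3}$$

Up to normalisation this is the parallel integration of [1] followed by a Fourier transform. It maps the conformal Laplacian $L=P\partial_\xi^2+\mu\sigma\partial_\xi+\mu(\mu-1)$ to $s^2-\frac14$, and

$$\xi^{-c}\;\to\;\frac{\Gamma(\mu)\Gamma(\mu-c)}{\Gamma(c)}\prod_\pm\frac{\Gamma(\frac12+c-\mu\pm s)}{\Gamma(\frac12\pm s)}.\tag{2.4}$$

Let $h$ be the inverse kernel, so that $h*f$ is proportional to a delta function. When one point is sent to the boundary, $f$ becomes an eigenfunction of $L$ with eigenvalue $(\hat\Delta-\mu)(\hat\Delta-\mu+1)$. Since $h$ annihilates it,

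$$\tilde h(s)=0\quad\hbox{at}\quad s^2-\tfrac14=M\equiv\hat\gamma(\hat\gamma-\kappa).\tag{2.5}$$

The integral converges at large $\xi$ for both transitions, because $h$ falls at least as fast as $\xi^{-3}$ up to logarithms. For $\kappa=1$ we define $\tilde f$ after subtracting from $f$ a multiple of the regular solution of $(L-M)g=0$. This removes the slowly decaying term and, by (2.5), does not change $h*f$.

The OPE gives $f=\xi^{-\Delta}(1+a\xi^\theta+\dots)$, where the omitted powers are $\xi^{2+{\rm O}(\varepsilon)}$ or higher. With (2.4) this determines $1/\tilde f$ at large imaginary $s$. The transforms of $\xi^{-\Delta}$ and $\xi^{\Delta-d}$ have a constant product up to exponentially small terms. Hence, with a suitable normalisation,

$$h=\xi^{\Delta-d}(1+b\,\xi^\theta+\dots),\qquad \tilde f\tilde h=\frac{\Gamma(\mu)^2\Gamma(1-\gamma)\Gamma(\gamma-1)}{\Gamma(\Delta)\Gamma(d-\Delta)},\tag{2.6}$$

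with no term linear in $\xi$ in the bracket. Matching the relative order $|s|^{-2\theta}$ gives

$$b=-a\,\frac{pq}{\mu\gamma}W,\qquad W=\frac{\mu\,\Gamma(\mu+p)\Gamma(\mu-q)\Gamma(\Delta)\Gamma(1+\gamma)}{\Gamma(1-p)\Gamma(1+q)\Gamma(2-\gamma)\Gamma(d-\Delta)}.\tag{2.7}$$

The leading powers in $1/\tilde f$ are $|s|^{2-2\gamma}$, $|s|^{-2q}$ and $|s|^{-2\gamma}$, with no polynomial part. So $h$ has no contact terms when its singularities are defined by analytic continuation.

The integrand in (2.5) therefore begins $\xi^{\gamma-2}+(M/\mu)\xi^{\gamma-1}+b\,\xi^{q-1}$. The last two terms produce the poles $M/\mu\gamma$ and $b/q$, and the remainder can be expanded in $\varepsilon$. Let $\langle g\rangle$ denote $\int_{\xi_0}^\infty g\,{\rm d}\xi$ as $\xi_0\to0$, with all divergent powers and logarithms of $\xi_0$ dropped. Then (2.5) becomes

$$M=a\,p\,W-\mu\gamma\,I,\qquad I=\big\langle\xi^{1-e}\,\Omega\,h\big\rangle,\tag{2.8}$$

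where the integrand is expanded in $\varepsilon$ first. To find $M$ to order $\varepsilon^4$ it is thus enough to know $a$ to order $\varepsilon^3$ and $h$ to order $\varepsilon^2$.

## 3 Skeleton Expansion

We use the abbreviations

$$l=\ln\xi,\quad m=\ln w,\quad S=m+l,\quad t=m-l,\quad D={\rm Li}_2(-\xi),$$
$$Y=wm-\xi l,\qquad Z=2\zeta_2+2D+lm,\qquad \zeta_n=\zeta(n),$$
$$G=\frac1\xi+\frac\kappa w,\quad B=G^2,\quad G_l=\frac l\xi+\frac{\kappa m}w,\quad G_m=\frac m\xi+\frac{\kappa l}w.\tag{3.1}$$

The second order result of [3], which is recovered in section 4, can be written

$$f=f_0+{\rm O}(\varepsilon^3),\qquad f_0=\xi^{-\Delta}w^r+\kappa\,w^{-\Delta}\xi^r,\qquad r\equiv\gamma-\hat\gamma=p-6\kappa\gamma+{\rm O}(\varepsilon^3).\tag{3.2}$$

In particular $f=G+eG_l+pG_m+{\rm O}(\varepsilon^2)$.

At separated points $h$ is proportional to the self energy, which is a sum of skeleton graphs with full propagators. For the interaction $\frac1{24}g(\phi^2)^2$ the standard symmetry and group factors [12] give, to four loops,

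$$h\propto f^3-u\,f\,(f^2*f^2)+u^2\big[(1-c_N)\,GQ_3+c_N(GK_1+K_2)\big].\tag{3.3}$$

Here $u=(N+8)g/96\pi^2$ to lowest order, $c_N=2(5N+22)/(N+8)^2$, and

$$Q_3=B*B*B,\quad K_1=\int_{3,4}G_{13}G_{23}B_{34}G_{14}G_{24},\quad K_2=\int_{3,4}B_{13}G_{14}G_{34}G_{23}B_{24}.\tag{3.4}$$

The three loop graph is needed to first order,

$$f^2*f^2=Q+eQ_e+4pR_m,\qquad Q=B*B,\quad R_{l,m}=B*(GG_{l,m}),\tag{3.5}$$

where $Q_e$ includes the dependence of the measure on $d$. All these functions are given in closed form in (A.4), (A.6) and (B.7).

Every set of internal vertices is joined to the rest of its graph by at least four lines, so the integrals converge at the boundary. The only divergences are logarithmic vertex subdivergences, which we subtract covariantly on hyperbolic space. A change of subtraction scheme alters only the coefficients of the first two terms of (3.3). Both are fixed by requiring the leading singularity to be $\xi^{\Delta-d}$.

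The coefficients of $\xi^{-2}$ in $Q,Q_e,R_m,Q_3,K_1$ are $2l$, $5l^2$, $0$, $3l^2-2$, $l^2+2l-2$, and $K_2\sim(2l^2+2l)\xi^{-3}$. At first order we find $u=e$. At second order the $l^2$ term is automatically correct, and matching the $l$ and constant terms gives

$$\begin{aligned}h={}&f^3-(e-2\gamma)fQ-eG(eQ_e+4pR_m)+e^2G(Q_3+2B)\\&+\chi\,(GK_1+K_2-GQ_3-2GQ)+{\rm O}(\varepsilon^3),\end{aligned}\tag{3.6}$$

where $\chi=(e-p)(p+\frac23e)=c_Ne^2+{\rm O}(\varepsilon^3)$.

At the next order in $\xi$ the logarithms in (3.6) combine into $b\xi^\theta$, with

$$-\frac{pq}{\mu\gamma}W=\frac ba=3-4e+8\gamma+(2+12\zeta_3)\chi+{\rm O}(\varepsilon^3).\tag{3.7}$$

As $W=1+{\rm O}(\varepsilon^2)$, this implies $pq=\gamma(-6+11e)+{\rm O}(\varepsilon^4)$. Using $p-q=e-2\gamma$ to expand the gamma functions in (2.7) then gives, up to ${\rm O}(\varepsilon^4)$,

$$W=\frac{(2-e)(1+p-e)(1-p-2\gamma)}{(1-\gamma)(2-e-\gamma)(1-e-\gamma)}=1+\gamma\big(\tfrac{13}2-\tfrac{15}4e\big).\tag{3.8}$$

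Since (3.7) involves only bulk exponents it also tests (3.6). With $n=N+8$ the known expansions are [12]

$$\begin{aligned}\frac{\eta}{N+2}={}&\frac{\varepsilon^2}{2n^2}+\frac{272+56N-N^2}{8n^4}\varepsilon^3\\&+\frac{46144+17920N+1124N^2-230N^3-5N^4-384n(5N+22)\zeta_3}{32n^6}\varepsilon^4,\\ \frac{1/\nu-2}{N+2}={}&-\frac\varepsilon n-\frac{13N+44}{2n^3}\varepsilon^2+\frac{3N^3-452N^2-2672N-5312+96n(5N+22)\zeta_3}{8n^5}\varepsilon^3\\&+\frac{\varepsilon^4}{32n^7}\Big[3N^5+398N^4-12900N^3-81552N^2-219968N-357120\\&\qquad+16n(3N^4-194N^3+148N^2+9472N+19488)\zeta_3\\&\qquad+288n^3(5N+22)\zeta_4-1280n^2(2N^2+55N+186)\zeta_5\Big].\end{aligned}\tag{3.9}$$

We have checked that (3.7) reproduces the $\varepsilon^3$ term of $\eta$ for all $N$, and the $\varepsilon^4$ term for $N=0,1$ and $N\to\infty$.

## 4 Two Point Function to Third Order

The argument leading to (2.8) also shows that $\tilde h=(s^2-\frac14-M)/\mu\gamma+\tilde h_1$, where $\tilde h_1={\rm O}(1)$ vanishes at the point (2.5). Expanding $\tilde f$ from (2.6) in powers of $\gamma\tilde h_1$ and dropping polynomials in $s^2$ gives, for $\xi>0$,

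$$(L-M)^2f=\gamma\mu(\mu-1)\,h+{\rm O}(\varepsilon^4).\tag{4.1}$$

We write

$$f=f_0+\gamma\,\frac{F(\xi)}P+{\rm O}(\varepsilon^4).\tag{4.2}$$

Normalisation requires $F(0)=0$. Since $f_0$ already decays with the exact exponent $\hat\Delta$, $F$ must tend to a constant at large $\xi$ for the ordinary transition. The special transition has no boundary operator $\partial_y\phi$, so there $F$ must equal a multiple of $\sigma$ plus terms vanishing at infinity. These conditions fix all four integration constants.

Let $2\rho=1-\Delta+r$ and $\delta=\Delta+r-1$. Then $(L-M)P^{\rho-1}=P^{\rho-1}{\cal K}$ with

$${\cal K}=P\partial_\xi^2-\hat\gamma\,\sigma\partial_\xi+\frac{(1-\rho)(\gamma-\frac12\delta)}P+(1+\kappa)\hat\gamma.\tag{4.3}$$

From (3.2,7), $r\delta=\gamma[-6+11e-p-6\kappa(2p-e)]$ to third order. Differentiation then gives $(L-M)f_0=\gamma P^{\rho-1}E+{\rm O}(\varepsilon^4)$, where

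$$\begin{aligned}E_{\rm ord}&=\frac{1-e}P+\frac{\tau\sigma t}{2P}+(6-6e-10p)(2-\sigma t),\\E_{\rm sp}&=\frac{(1-e)\sigma}P+\frac{\tau t}{2P}+(6-24e+20p)\,t.\end{aligned}\tag{4.4}$$

Equation (4.1) becomes $P(PF'')''=\mu(\mu-1)P^{1-\rho}h-{\cal K}E$. The zeroth order terms cancel, confirming (3.2), and there remains

$$\begin{aligned}(PF_{\rm ord}'')''&=\frac{4pY}{P^3}+\frac{6e-10p-4p\sigma t}{P^2}+\frac{12p(\sigma t-2)}P,\\(PF_{\rm sp}'')''&=\frac{2p(\sigma^3S+t)}{P^3}+\frac{(6e-10p-8eS)\sigma+(12p-8e)t}{P^2}+\frac{(12p-16e)t}P.\end{aligned}\tag{4.5}$$

Using $t'=-1/P$, $S'=\sigma/P$, $Y'=t$ and $Z'=-Y/P$, the solutions are

$$\begin{aligned}F_{\rm ord}={}&-\tfrac32\tau\,t(t+\sigma S)+(5p-3e)(\sigma Z-2\zeta_2)-28pY-12p\Big[\int_0^\xi\frac Zw-\xi\int_\xi^\infty\frac{\sigma Z}P\Big],\\F_{\rm sp}={}&3\tau\,tY+(3e-p)(Z-2\zeta_2\sigma)+(12p-16e)\Big[\int_\xi^\infty\frac Zw-\xi\int_\xi^\infty\frac ZP-3\zeta_3\sigma\Big].\end{aligned}\tag{4.6}$$

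Since $\langle Z/w\rangle=\langle\sigma Z/P\rangle=-\langle Z/P\rangle=3\zeta_3$, for small $\xi$ we have $F\sim\xi(3\tau l^2+F_1l+F_0)$ with

$$\begin{aligned}{\rm ord}:\quad&F_1=-6e+36p-24\zeta_2p,&&F_0=6e-38p-\zeta_2(12e+4p)+36\zeta_3p,\\{\rm sp}:\quad&F_1=6e-4p+\zeta_2(24p-32e),&&F_0=2p-6e+20\zeta_2(e-p)+\zeta_3(48e-36p).\end{aligned}\tag{4.7}$$

Comparison with the OPE term $a\xi^{1+\tau}$ requires $a=\kappa+r+\gamma F_0$ and $a\tau=\kappa\delta+\gamma F_1$. As $\delta-\tau=r-p$, these give, to third order,

$$r=p+\gamma\big[-6\kappa+e(11\kappa+16(1+\kappa)\zeta_2)+p(14-17\kappa-24\zeta_2)\big],\tag{4.8}$$

$$\begin{aligned}a=\kappa+p+\gamma\big[&-6\kappa+e\big(5\kappa+(20+32\kappa)\zeta_2+24(1+\kappa)\zeta_3\big)\\&+p\big(3\kappa-4-(36+8\kappa)\zeta_2-36\kappa\zeta_3\big)\big].\end{aligned}\tag{4.9}$$

Equations (4.2,6,8) give the complete two point function to order $\varepsilon^3$.

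## 5 Surface Exponents

The integral in (2.8) is evaluated in appendix C. To second order,

$$\begin{aligned}I={}&3+\tfrac12\kappa+e\big[\tfrac14\kappa-4-8(1+\kappa)\zeta_2\big]+p\big[\tfrac{19}2-\tfrac34\kappa+12\kappa\zeta_2\big]\\&+e^2\big[\tfrac18\kappa+(20+32\kappa)\zeta_2+(44+32\kappa)\zeta_3\big]\\&+ep\big[\tfrac94\kappa-\tfrac{35}4-(52+62\kappa)\zeta_2-48(1+\kappa)\zeta_3\big]\\&+p^2\big[\tfrac{35}4-\tfrac92\kappa+(36+8\kappa)\zeta_2+36\kappa\zeta_3\big]+\gamma\big[15-54\kappa-(56-16\kappa)\zeta_2\big]\\&+\chi\big[2-(8+12\kappa)\zeta_2-(30+18\kappa)\zeta_3+(152+112\kappa)\zeta_4\big].\end{aligned}\tag{5.1}$$

The form (1.1) is equivalent to $\hat\gamma=-p+\gamma(z-1)$, for which (2.8) reads

$$(\kappa+2p)(z-1)=\mu I-\frac p\gamma\,(aW-\kappa-p)+\gamma(z-1)^2.\tag{5.2}$$

We insert (3.8), (4.9) and (5.1), and use $6\gamma=p(e-p)$ in the second order terms. This gives our main result,

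$$\boxed{\begin{aligned}z_{\rm ord}={}&-4+11e+(24\zeta_2-31)p+\big(\tfrac{56}3\zeta_2-\tfrac{20}3-8\zeta_3\big)e^2+\big(\tfrac{49}2-\tfrac{68}3\zeta_2+8\zeta_3\big)ep\\&+\big(84\zeta_3-52\zeta_2-\tfrac{347}6\big)p^2-80\zeta_4\,\chi+{\rm O}(\varepsilon^3),\end{aligned}}\tag{5.3}$$

$$\boxed{\begin{aligned}z_{\rm sp}={}&8-(11+32\zeta_2)e+(3+24\zeta_2)p+\big(\tfrac{20}3+\tfrac{280}3\zeta_2+88\zeta_3\big)e^2-\big(\tfrac92+\tfrac{764}3\zeta_2+272\zeta_3\big)ep\\&+\big(204\zeta_3+\tfrac{412}3\zeta_2-\tfrac{13}6\big)p^2+528\zeta_4\,\chi+{\rm O}(\varepsilon^3).\end{aligned}}\tag{5.4}$$

Here $e=\frac12\varepsilon$, $p=\frac12(2-1/\nu-\eta)$ and $\chi=(e-p)(p+\frac23e)$. Since $\eta={\rm O}(\varepsilon^2)$, these determine $\eta_\parallel$ to order $\varepsilon^4$, and with it $\eta_\perp=\frac12(\eta+\eta_\parallel)$ and the other exponents related by scaling.

To third order, (3.9) gives explicitly

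$$\begin{aligned}\eta_\parallel^{\rm ord}={}&2-\frac{N+2}n\varepsilon-\frac{(N+2)(17N+76)}{2n^3}\varepsilon^2\\&-\frac{N+2}{8n^5}\big[33N^3+1232N^2+7280N+10688-8\pi^2(N+2)n^2-96n(5N+22)\zeta_3\big]\varepsilon^3,\\ \eta_\parallel^{\rm sp}={}&-\frac{N+2}n\varepsilon-\frac{5(N+2)(N-4)}{2n^3}\varepsilon^2\\&-\frac{N+2}{8n^5}\big[21N^3+488N^2+560N-1600+\tfrac83\pi^2(N+26)n^2-96n(5N+22)\zeta_3\big]\varepsilon^3.\end{aligned}\tag{5.5}$$

The terms up to $\varepsilon^2$ are those of [2]. The new coefficients of $\eta_\parallel$ for small $N$ are as follows.

| $N$ | ord, $\varepsilon^3$ | ord, $\varepsilon^4$ | sp, $\varepsilon^3$ | sp, $\varepsilon^4$ |
|---|---|---|---|---|
| 0 | 0.1505 | −0.3301 | −0.1670 | 1.1842 |
| 1 | 0.1778 | −0.3637 | −0.1841 | 1.2814 |
| 2 | 0.1903 | −0.3715 | −0.1920 | 1.2730 |
| 3 | 0.1949 | −0.3670 | −0.1957 | 1.2161 |

The third order terms have now been found twice, since (4.8) must equal $p+\gamma(2-z)$, as it does. An external check is provided by the results of Ohno and Okabe [10] (see also [5]), valid for general $d$ to order $1/N$:

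$$\begin{aligned}\hat\Delta_{\rm ord}&=d-2+\frac{(4-d)\Gamma(2d-3)}{N\,d\,\Gamma(d-2)\Gamma(d-1)},\\ \hat\Delta_{\rm sp}&=d-3+\frac{2(4-d)}{N\,\Gamma(d-3)}\Big[\frac{(6-d)\Gamma(2d-6)}{d\,\Gamma(d-3)}+\frac1{\Gamma(5-d)}\Big].\end{aligned}\tag{5.6}$$

The coefficients of $1/N$ which follow from (5.3,4) are

$$\begin{aligned}{\rm ord}:\quad&6e-17e^2+(24\zeta_2-\tfrac{33}2)e^3+(96\zeta_3-68\zeta_2-\tfrac{97}4)e^4,\\{\rm sp}:\quad&6e-5e^2-(8\zeta_2+\tfrac{21}2)e^3+(32\zeta_3-20\zeta_2-\tfrac{21}4)e^4.\end{aligned}\tag{5.7}$$

Both agree with the expansion of (5.6).

As an illustration, for $N=1$ we have $z_{\rm ord}=-4+6.913\varepsilon-11.848\varepsilon^2$. At $\varepsilon=1$ the $[1/1]$ Padé and Padé–Borel approximants are $-1.45$ and $-0.98$. With $1/\nu=1.5874$ and $\eta=0.0363$ [13] they give $\eta_\parallel=1.535$ and $1.552$. The Monte Carlo result of [14] corresponds to $1.5502(12)$. We attach no error estimate to these resummations.

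## 6 Two Point Function for $\phi^2$

The same integrals extend the first order result of [1] for $\phi^2$. We write its connected two point function as $f_2(\xi)/(4yy')^{2\theta}$. The skeleton graphs are $f^2$, $f^2*f^2$, $Q_3$ and $K_1$, with lowest order coefficients $1$, $-p$, $p^2$ and $\frac16(N+2)(g/16\pi^2)^2=6\gamma$. Imposing $f_2\sim\xi^{-2\theta}$ as in section 3 gives

$$f_2=f^2-(p+6\gamma)Q-p(eQ_e+4pR_m)+p^2(Q_3+2B)+6\gamma(K_1+2B)+{\rm O}(\varepsilon^3).\tag{6.1}$$

The leading terms at large $\xi$ are given below, where dots denote constants that are not needed.

| | ord, coefficient of $P^{-2}$ | sp, coefficient of $P^{-1}$ |
|---|---|---|
| $f^2$ | $(1+\delta)^2P^{2\rho}$ | $4P^{2\rho}$ |
| $Q$ | $S-\frac53$ | $8S+8$ |
| $Q_e$ | $S^2-\frac{17}3S-\frac{25}9+2\zeta_2$ | $8S^2+16S+\dots$ |
| $R_m$ | $\frac14S^2+\frac16S-\frac{17}9+\zeta_2$ | $2S^2+6S+\dots$ |
| $Q_3$ | $\frac12S^2-\frac{10}3S-\frac{43}9+2\zeta_2$ | $8S^2+40S+\dots$ |
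| $K_1$ | $-\frac{11}6S-\frac{97}9+2\zeta_2$ | $16(1+\zeta_2)S+\dots$ |

For the special transition the logarithms exponentiate to the boundary dimension $2\theta+(12-8\pi^2)\gamma$. This reproduces the two loop crossover exponent [2].

For the ordinary transition they give $f_2\sim C\xi^{-d}$ with no anomalous dimension, as required for the displacement operator $\hat T$, and

$$C=\theta^2\big[1+\tfrac53p+6\gamma+(\tfrac{68}9-4\zeta_2)p^2\big].\tag{6.2}$$

The Ward identity (7.19) of [1] gives the norm of $\hat T$ as $\hat C_{\hat T}=4\theta^2A^2/(S_d^2C)$. Here $S_d=2\pi^\mu/\Gamma(\mu)$ and $A=a/C_{\phi\phi\phi^2}$ is the one point coefficient of $\phi^2$. The known OPE coefficient is [13]

$$C_{\phi\phi\phi^2}^2=\frac2N\Big[1-\frac{N+2}n\varepsilon-\frac{3(N+2)(3N+14)}{n^3}\varepsilon^2\Big].$$

With (4.9) this gives $A^2=\frac12N(1+p^2)$, and hence

$$\hat C_{\hat T,\rm ord}=\frac{2N}{S_d^2}\Big[1-\tfrac53p-6\gamma+\big(\tfrac23\pi^2-\tfrac{34}9\big)p^2+{\rm O}(\varepsilon^3)\Big].\tag{6.3}$$

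This agrees with both the first order result (7.23) and the large $N$ result (7.29) of [1].

## 7 Conclusion

We have extended the expansion of $\eta_\parallel$ by two orders for both symmetric boundary universality classes. The gain comes from the sum rule (2.8), in which the bulk exponents take the place of all tadpole graphs.

The terms of (5.1) proportional to $\gamma$ and $\chi$ do not enter the comparison (5.7). Their integrands are tested by (3.7) and in section 6, but no published result tests the integrals themselves. A calculation of $\hat\Delta$ at order $1/N^2$ would do so. The crossover exponent at third order requires further graphs and has not been obtained here.

## Appendix A

In four dimensions $B=B_0+2\kappa/P$ with $B_0=\xi^{-2}+w^{-2}$. Let $C_0,C_1,C_2$ denote convolution with $1/P,\ \xi^{-2},\ w^{-2}$. Divergences are cut off at $\xi_{ij}=\xi_0$ and logarithms of $\xi_0$ are dropped.

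For two points at distances $\xi,\xi'$ from the origin, the angular averages of these three kernels are $\xi_</PP'$, $1/(\xi_>w_<|\xi-\xi'|)$ and $1/(ww'(w+\xi'))$. Here primes refer to the second point. Hence

$$C_0g=\frac1P\int_0^\infty{\rm d}\xi'\,\xi_<\,g(\xi'),\qquad C_1g=\frac{{\cal A}[\xi g]}\xi+\frac{{\cal B}[wg]}w+g,\qquad C_2g=\frac{{\cal C}[\xi g]}w,\tag{A.1}$$

where, with $\Theta$ the step function,

$$\begin{aligned}{\cal A}[g]&=\int_0^\xi{\rm d}\xi'\,\frac{g(\xi')-g(\xi)}{\xi-\xi'},\qquad {\cal C}[g]=\int_0^\infty{\rm d}\xi'\,\frac{g(\xi')}{w+\xi'},\\{\cal B}[g]&=\int_0^\infty\frac{{\rm d}v}v\big[g(\xi+v)-\Theta(w-v)g(\xi)\big].\end{aligned}\tag{A.2}$$

The subtractions follow from $\xi_{12}\approx(\xi-\xi')^2/4P$ for radial separation. The last term of $C_1$ is fixed by the flat space limit $C_1[1/\xi]\sim(l+1)/\xi$. Elementary integration gives the following table.

| $g$ | $C_1g$ | $C_2g$ | $P\,C_0g$ |
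|---|---|---|---|
| $1/\xi^2$ | $(2l-m)/\xi^2+1/P$ | $m/w^2$ | $l+1$ |
| $1/P$ | $(l+1)/P$ | $m/P$ | $Y$ |
| $1/w^2$ | $m/w^2$ | $m/\xi^2-1/P$ | $m$ |
| $l/\xi^2$ | $(\frac32l^2-lm-1)/\xi^2+(l+1)/P$ | $(\frac12m^2+\zeta_2)/w^2$ | $\frac12l^2+l+1$ |
| $m/\xi^2$ | $l/P-D/\xi^2$ | $(\zeta_2-D)/w^2$ | $Y-D$ |
| $l/P$ | $(D+l^2+l)/P$ | $m^2/2P$ | $\xi(\zeta_2-\frac12l^2)+w(lm+D)$ |
| $m/P$ | $(\frac12m^2+m)/P$ | $-D/P$ | $\xi(\zeta_2+D)+\frac12wm^2$ |
| $l/w^2$ | $(Z-\zeta_2+\frac12l^2)/w^2+m/P$ | $m^2/2\xi^2$ | $Y+lm+D$ |
| $m/w^2$ | $(D+m^2+\zeta_2-1)/w^2+m/P$ | $-D/\xi^2-1/P$ | $\frac12m^2+m$ |

We also need

$$\begin{aligned}U_1&\equiv P\,C_0[S/P]=\xi Z+lm+D+\tfrac12(wm^2-\xi l^2),\\U_2&\equiv P\,C_0[Y/P]=\xi Z+lm+D+Y.\end{aligned}\tag{A.3}$$

By associativity $B*(Y/P)=(U_1+Y+2\kappa U_2)/P$. Applying $B*=C_1+C_2+2\kappa C_0$ then gives

$$\begin{aligned}Q&=\frac{2l}{\xi^2}+\frac{2m}{w^2}+\frac{4Y+4\kappa(S+1)}P,\\R_l&=\frac{\frac32l^2-lm-D-1}{\xi^2}+\frac{\frac32m^2+D+2\zeta_2-1}{w^2}+\frac{S+2U_1+\kappa(2l^2+2m^2+3S+2)}P,\\R_m&=\frac{\frac12m^2-D}{\xi^2}+\frac{\frac12l^2+lm+D+2\zeta_2}{w^2}+\frac{S+2U_1+\kappa(S^2+S+4Y)}P,\\Q_3&=\frac{3l^2-2lm-2D-2}{\xi^2}+\frac{3m^2+2D+4\zeta_2-2}{w^2}\\&\quad+\frac{2S+12(U_1+Y)+\kappa(6l^2+6m^2+12S+8+8U_2)}P.\end{aligned}\tag{A.4}$$

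To find $Q_e$ we use the fact that parallel integration, eq. (4.18) of [1], is a fractional integral ${\cal W}^{\lambda}$ of order $\lambda=\frac32-e$. It reduces convolutions to a form independent of $d$, so that

$$g*_dg\propto{\cal W}^e\big({\cal W}^{-e}g*_4{\cal W}^{-e}g\big).$$

Here ${\cal W}^e\propto1+e{\cal L}+{\rm O}(e^2)$ with ${\cal L}g={\cal B}[g]+(m+1)g$. Constant factors and additive multiples of $f^2$ are absorbed by the matching in section 3. From (A.2),

$$\begin{aligned}{\cal L}B&=\frac l{\xi^2}+\frac m{w^2}+\frac{2\kappa(S-Y+1)}P,\\{\cal L}Q&=\frac{2(l^2+\zeta_2-1)}{\xi^2}+\frac{2(m^2+\zeta_2-1)}{w^2}\\&\quad+\frac4P\big[U_1-2U_2+3Y+lm+\kappa(l^2+m^2+lm+2S+1+\zeta_2-U_1-Y)\big].\end{aligned}\tag{A.5}$$

We may therefore take $Q_e=2B*(2GG_l-{\cal L}B)+{\cal L}Q+(4-2\zeta_2)B$, which is

$$Q_e=\frac{5l^2-2lm-2D}{\xi^2}+\frac{5m^2+2D+4\zeta_2}{w^2}+\frac{2S+4(U_1+Y+lm)+\kappa(6l^2+6m^2+4lm+8S+12)}P.\tag{A.6}$$

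## Appendix B

Both $K_1$ and $K_2$ contain the vertex $\int_4G_{i4}G_{j4}B_{k4}=V_0+2\kappa V_1$, split according to $B=B_0+2\kappa/P$. We place $k$ at the centre of the unit ball and extend the integral to ${\mathbb R}^4$ by inversion. Below a single subscript denotes separation from $k$.

For $V_0$ the flat integral is $\pi^{-2}\int{\rm d}^4x\,[x^4(x-x_i)^2(x-x_j)^2]^{-1}=[1+\ln(x_i^2x_j^2/x_{ij}^2)]/x_i^2x_j^2$. Summing over images,

$$\begin{aligned}V_0={}&G_l(\xi_i)G(\xi_j)+G(\xi_i)G_l(\xi_j)+G(\xi_i)G(\xi_j)\\&-l_{ij}\Big(\frac1{\xi_i\xi_j}+\frac1{w_iw_j}\Big)-\kappa m_{ij}\Big(\frac1{w_i\xi_j}+\frac1{\xi_iw_j}\Big).\end{aligned}\tag{B.1}$$

The remaining integration then consists of convolutions from appendix A:

$$\begin{aligned}K_1&=2R_l+Q-\frac{2l^2}{\xi^2}-\frac{2m^2}{w^2}-\frac{2S(Y+\kappa S+\kappa)}P+\frac{2\kappa\Phi_1}P,\\K_2&=\frac J\xi+\frac{\kappa\bar J}w+\frac{4\Phi_2}P,\\J&=(l+1)\hat B*B+\hat B*(GG_l)-C_1[\hat Bl]-C_2[\hat Bm]-\kappa C_0[\hat BS]+\frac{2\kappa}P.\end{aligned}\tag{B.2}$$

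Here $\hat B=B_0+4\kappa/P$, and $\bar J$ is obtained from $J$ by $l+1\to m+1$ and $C_1\leftrightarrow C_2$. The functions $\Phi_{1,2}/P$ are the graphs $K_{1,2}$ with each $B$ replaced by $1/P$.

In $K_2$ the term with $B_0$ on the line 13 and $1/P$ on the line 24 has been obtained from its mirror image, which accounts for $\hat B$. The mirror image has an additional cutoff $\xi_{14}>\xi_0$. The omitted region contributes $2\kappa G/P$ times $\int_0^{\xi_0}{\rm d}\xi_{14}\int_{\xi_0}^\infty{\rm d}\xi_{13}/\xi_{13}^2=1$. This gives the last term of $J$, so that all parts of the graph are subtracted in the same way.

For $V_1$ we need the flat triangle integral [15]. For squared sides $a_1,a_2,a_3$ it equals $\Psi/\Lambda$, where $\Lambda^2=4a_1a_2-(a_1+a_2-a_3)^2$. The function $\Psi$ is symmetric, vanishes when $\Lambda=0$, and obeys

$$\Lambda\frac{\partial\Psi}{\partial a_3}=\ln\frac{a_1a_2}{a_3^2}+\frac{a_1-a_2}{a_3}\ln\frac{a_1}{a_2}.\tag{B.3}$$

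Unfolding gives $\Lambda V_1=\Psi(\xi_iw_j,w_i\xi_j,\xi_{ij})+\kappa\Psi(\xi_i\xi_j,w_iw_j,w_{ij})$. The same $\Lambda$ occurs in both terms, and it is symmetric in $i,j,k$.

With $\xi_a=\xi_{13}$ and $\xi_b=\xi_{23}$, the measure for point 3 is $\Lambda\,{\rm d}\xi_a{\rm d}\xi_b/2\pi P$, so $\Lambda$ cancels in $\Phi_{1,2}$. Differentiating with respect to $\xi$ produces no boundary term. By (B.3) it gives the measure ${\rm d}\omega={\rm d}\xi_a{\rm d}\xi_b/\pi\Lambda$ of the hyperbolic plane. With $v_1=(\xi_b-\xi_a)/\xi$ and $v_2=(1+\xi_a+\xi_b)/w$,

$$\begin{aligned}\Phi_1'&=\tfrac12\!\int\!{\rm d}\omega\,G_aG_b\big[(1+\kappa)(S_a+S_b)-2(l+\kappa m)+v_1(t_a-t_b)+\kappa v_2(t_a+t_b)\big],\\ \Phi_2'&=\tfrac12\!\int\!{\rm d}\omega\,\frac{G_b}{P_a}\big[-2t_b+v_1(2m+S_b-S_a)-v_2(2l+S_b-S_a)\big]\qquad(\kappa=1).\end{aligned}\tag{B.4}$$

For $\kappa=-1$ all five lines are equal and $\Phi_2=\Phi_1$.

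The integrals (B.4) are sums of two dimensional convolutions $\circ$, for which $\xi^{-1}\circ g={\cal A}[g]+{\cal B}[g]$ and $w^{-1}\circ g={\cal C}[g]$. Writing $G_\pm=1/\xi\pm1/w$ we have $\sigma G_-=G_+$, $\sigma G_+=4+G_-$ and

$$\begin{aligned}&G_\pm\circ G_\pm=\frac{2l}\xi\pm\frac{2m}w,\qquad G_\mp\circ(tG_\pm)=\frac t2\Big(\frac{m+3l}\xi\pm\frac{3m+l}w\Big),\\&G_+\circ(SG_+)=\frac{\frac32l^2+\frac12m^2-Z+2\zeta_2}\xi+\frac{\frac32m^2+\frac12l^2+Z+2\zeta_2}w,\\&G_+\circ t=Z+\tfrac12St,\qquad G_-\circ S=\tfrac12t^2+2\zeta_2,\\&1\circ(tG_+)=1\circ(SG_-)=2\zeta_2,\qquad 1\circ G_-=0.\end{aligned}\tag{B.5}$$

As $\xi\to0$ both graphs reduce to the flat two loop integral $6\zeta_3/\xi$ [16]. Therefore

$$\Phi_1'=\frac{2\kappa tY+2(1+\kappa)(2\zeta_2\sigma-Z)}P,\qquad \Phi_2'=-\frac{2(m+\kappa l)Y}P,\qquad \Phi_{1,2}(0)=6\zeta_3.\tag{B.6}$$

Evaluating (B.2) finally gives

$$\begin{aligned}K_1={}&\frac{l^2-2lm-2D+2l-2}{\xi^2}+\frac{m^2+2D+4\zeta_2+2m-2}{w^2}\\&+\frac{2S+4(U_1+Y)-2SY+\kappa(2t^2+8S+8+2\Phi_1)}P,\\J={}&\frac{2l(l+1)}{\xi^2}+\frac{\frac32m^2+lm-\frac12l^2+2m-1}{w^2}\\&+\frac{8(l+1)Y+\kappa(\frac92l^2+5lm+\frac52m^2+12l+10m+11-2Y)}P.\end{aligned}\tag{B.7}$$

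The function $\bar J$ follows by $l\leftrightarrow m$ and $\xi^{-2}\leftrightarrow w^{-2}$ with $Y$ held fixed, and $K_2$ is then given by (B.2).

## Appendix C

To second order $M=\kappa p+p^2-(6+\kappa)\gamma$, and the hypergeometric series in (2.3) gives

$$\xi\Omega=\xi+M(wm-\xi)-M^2(2wm-2\xi+\xi D)-Me\big(wD+\tfrac12wm^2+\xi\big).\tag{C.1}$$

Every term of $I$ is then a product of a function $g$ with some $n_k=\xi^{k-2}w^{-k}$. The logarithmic integrals follow by expanding

$$\int_0^\infty{\rm d}\xi\,n_k\,\xi^\alpha w^\beta=\frac{\Gamma(k-1+\alpha)\Gamma(1-\alpha-\beta)}{\Gamma(k-\beta)}$$

and dropping the pole in $\alpha$. The others follow by partial fractions and integration by parts. The required values of $\langle g\,n_k\rangle$ are as follows.

| $g$ | $k=-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|
| $1$ | 0 | 0 | 0 | 1 | $\frac12$ |
| $l$ | 0 | 0 | $\zeta_2$ | 0 | $\frac12$ |
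| $m$ | $\frac34$ | 1 | $\zeta_2$ | 1 | $\frac34$ |
| $l^2$ | 0 | 0 | 0 | $2\zeta_2$ | $\zeta_2$ |
| $lm$ | $\frac78+\frac12\zeta_2$ | $1+\zeta_2$ | $\zeta_3$ | $\zeta_2$ | $\frac34+\frac12\zeta_2$ |
| $m^2$ | $\frac32+\zeta_2$ | $2\zeta_2$ | $2\zeta_3$ | 2 | $\frac74$ |
| $D$ | $-\frac74$ | $-2$ | $-2\zeta_3$ | $-\zeta_2$ | $-\frac12-\frac12\zeta_2$ |
| $Y$ | | | $2\zeta_2$ | $\zeta_2$ | |
| $lY$ | | | 0 | $2\zeta_2-\zeta_3$ | |
| $mY$ | | $2\zeta_2+2\zeta_3$ | $3\zeta_3$ | $\zeta_2+\zeta_3$ | |
| $U_1$ | | | $3\zeta_3$ | $3\zeta_3$ | |
| $U_2$ | | | $2\zeta_2+2\zeta_3$ | $3\zeta_3$ | |

In addition $\langle gY/P\rangle=14\zeta_4,\ 7\zeta_4,\ 8\zeta_4$ for $g=l^2,\ lm,\ m^2$, and $\langle t(2\zeta_2\sigma-Z)/P\rangle=14\zeta_4$. Integrating by parts with (B.6) then gives

$$\langle n_1\Phi_1\rangle=(28+44\kappa)\zeta_4,\quad \langle n_2\Phi_1\rangle=(6+8\kappa)\zeta_2+(12+8\kappa)\zeta_3,\quad \langle\Phi_2/w\rangle=(16+14\kappa)\zeta_4.\tag{C.2}$$

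The first two terms of (3.6), with $f$ from (3.2), contribute

$$\begin{aligned}\langle\xi^{1-e}f^3\rangle={}&3+\tfrac12\kappa+e(6+\tfrac74\kappa+6\kappa\zeta_2)+p(6+\tfrac32\kappa+9\kappa\zeta_2)\\&+e^2(12+\tfrac{45}8\kappa-\kappa\zeta_2+6\kappa\zeta_3)+ep\big(18+\tfrac{27}4\kappa+(18+\tfrac32\kappa)\zeta_2+21\kappa\zeta_3\big)\\&+p^2\big(3+(27+\tfrac92\kappa)\zeta_2+18\kappa\zeta_3\big)-\gamma\big(15+\tfrac{153}4\kappa+(54+9\kappa)\zeta_2\big),\\[4pt]\langle\xi^{1-e}(\Omega-1)f^3\rangle={}&p(\tfrac72-\tfrac94\kappa+3\kappa\zeta_2)+ep(\tfrac{47}4-\tfrac{25}4\kappa+\tfrac12\kappa\zeta_2+15\kappa\zeta_3)\\&+p^2\big(\tfrac{23}4-\tfrac92\kappa+(9+\tfrac72\kappa)\zeta_2+18\kappa\zeta_3\big)+\gamma\big(10-\tfrac{75}4\kappa-(18+3\kappa)\zeta_2\big),\\[4pt]\langle\xi^{1-e}\Omega fQ\rangle={}&10+\tfrac32\kappa+(8+14\kappa)\zeta_2+e\big(12+2\kappa-(8+5\kappa)\zeta_2+10\kappa\zeta_3\big)\\&+p\big(\tfrac{37}2-\tfrac{27}4\kappa+(14+18\kappa)\zeta_2+(24+32\kappa)\zeta_3\big).\end{aligned}\tag{C.3}$$

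The other terms are needed only at $\varepsilon=0$:

$$\begin{aligned}\langle\xi GR_m\rangle&=5+\tfrac54\kappa+(14+\tfrac{23}2\kappa)\zeta_2+(6+13\kappa)\zeta_3,\\ \langle\xi G(Q_3+2B-Q_e)\rangle&=-\tfrac72\kappa+(12+28\kappa)\zeta_2+(44+36\kappa)\zeta_3,\\ \langle\xi G(K_1-Q_3-2Q)\rangle&=-34-5\kappa-(32+48\kappa)\zeta_2-(30+36\kappa)\zeta_3+(88+56\kappa)\zeta_4,\\ \langle\xi K_2\rangle&=36+5\kappa+(24+36\kappa)\zeta_2+18\kappa\zeta_3+(64+56\kappa)\zeta_4.\end{aligned}\tag{C.4}$$

Adding (C.3,4) with the coefficients in (3.6) gives (5.1).
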